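\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\Char}{char}
\DeclareMathOperator{\trace}{trace}
\newcommand{\tr}{{\sf T}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cS}{{\mathcal S}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\begin{center}
{\Large\bf On multiplicative secret sharing and self-dual codes}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\sc Abstract.}
{\small
Cramer, Damg{\aa}rd and Maurer make a linear secret sharing scheme multiplicative by doubling its shares. We prove that this is optimal up to an additive constant. For every square $q$ and every large odd $N$ there is a self-dual access structure on $N$ players with an ideal linear scheme over $\F_q$, but with no multiplicative linear scheme of size less than $2N-14$ over any field. We also decide, for every field $K$, the question of Cramer et al.\ whether each identically self-dual $K$-representable matroid comes from a self-dual code over an extension of $K$. This holds if and only if $|K|\leq 3$.}

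\section{Introduction.}

Let $P$ be a set of $N$ players and let $0\notin P$. A linear secret sharing scheme over a field $k$, for short a {\sf scheme}, is a subspace
$$\cS\leq k\oplus\bigoplus_{v\in P}k^{d_v}.$$
A word $c\in\cS$ consists of the secret $c_0$ and the shares $c_v$. A set $Q\subseteq P$ is {\sf qualified} if every word that vanishes on $Q$ has secret $0$. The qualified sets form the {\sf access structure} $\Gamma(\cS)$. The {\sf size} of $\cS$ is $\sum_v d_v$, and $\cS$ is {\sf ideal} if all $d_v$ equal $1$. So an ideal scheme is a linear code with coordinate set $\{0\}\cup P$.

As in Cramer, Damg{\aa}rd and Maurer \cite{CDM}, we call $\cS$ {\sf multiplicative} if there are matrices $D_v\in k^{d_v\times d_v}$ with
\begin{equation}\label{mult}
c_0c_0'+\sum_{v\in P}c_vD_v(c'_v)^{\tr}=0\quad\mbox{for all }c,c'\in\cS .
\end{equation}
The product of two secrets is then a sum of terms that the players compute locally. This property is the basis of the multi-party computation protocols in \cite{CDM}. It implies that no two unqualified sets cover $P$. Under this necessary condition, it is shown in \cite{CDM} that any scheme can be replaced by a multiplicative one of at most twice the size, with the same access structure and over the same field.

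The subject of this note is whether the doubling can be avoided. An access structure is {\sf self-dual} if, for each $Q\subseteq P$, exactly one of $Q$ and $P\setminus Q$ is qualified. Cramer, Daza, Gracia, Jim\'enez Urroz, Leander, Mart\'{\i}-Farr\'e and Padr\'o \cite{CDG} asked whether every self-dual access structure with an ideal scheme also has an ideal multiplicative scheme. They showed that this is a question about matroids $M$ which are {\sf identically self-dual}, i.e.\ satisfy $M=M^*$: if such a matroid is representable, is it represented by a self-dual code, possibly over a larger field?

The answer is positive for uniform and bipartite matroids \cite{CDG} and for matroids with at most eight elements \cite{PG}. On the other hand, Geiger, Hashimoto, Sturmfels and Vlad \cite{GHSV} found a counterexample over ${\mathbb C}$ in their computer-aided study of matroids of rank at most five. By reduction it gives counterexamples over suitable finite fields of large characteristic. Such an example by itself only says that size $N$ is impossible. We determine all fields for which the answer is negative, and we show that size $2N-O(1)$ can be necessary.

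Our approach is taken from Nebe and Willems \cite{NW}. They prove that, in odd characteristic, a matrix code is properly equivalent to a self-dual one exactly when suitable symmetric matrices carry it onto its dual. For Gabidulin codes they then list all equivalences with the dual and test them. Section \ref{CRIT} contains the corresponding criterion for ideal schemes, where the symmetric matrices are diagonal (see Theorem \ref{crit}).

In Section \ref{SMALL} we list all representations of certain matroids with $12$ or $16$ elements. Up to scaling they depend on one parameter $u\neq\pm1$, and duality replaces $u$ by $u^{-1}$. So none of them passes the test. It follows that the question of \cite{CDG} has a positive answer only for $\F_2$ and $\F_3$ (see Theorem \ref{fields}).

Section \ref{LARGE} constructs long Hermitian self-dual codes in which this obstruction occurs on every set of $15$ players. For their access structures, a multiplicative scheme must give at least two field elements to all but $14$ players. In characteristic $2$ the number $14$ may be replaced by $10$ (see Theorem \ref{main}).

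The last result needs a field of square order for the ideal scheme. We do not know whether it also holds for the prime fields $\F_p$ with $p\geq5$.

\section{A criterion to be multiplicative.}\label{CRIT}

For a code $\cC\leq k^E$ let $M(\cC)$ be the matroid on $E$ given by the columns of a generator matrix. Its rank is $\dim\cC$, and $M(\cC^\perp)=M(\cC)^*$, where $\perp$ refers to the standard inner product. Our reference for matroids is \cite{Ox}.

\begin{rem}\label{port}
Let $E=\{0\}\cup P$ and $\cC\leq k^E$.
\begin{itemize}
\item[(i)] The minimal qualified sets of $\cC$ are the sets $Q\subseteq P$ for which $Q\cup\{0\}$ is a circuit of $M=M(\cC)$. So $\Gamma(\cC)$ only depends on $M$, and we denote it by $\Gamma(M)$. If $M$ is connected, then each player lies in a minimal qualified set.
\item[(ii)] A set $Q$ is qualified for $\cC$ if and only if $\cC^\perp$ has a word with secret $1$ that vanishes on $P\setminus Q$. Hence $\Gamma(M)$ is self-dual if $M=M^*$.
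\item[(iii)] By a theorem of Lehman (\cite{Le}, see \cite[Section 4.3]{Ox}), a connected matroid is determined by its circuits through one fixed element. So if $M$ is connected, then every ideal scheme for $\Gamma(M)$, over any field, has matroid $M$.
\end{itemize}
\end{rem}

The next statement is the analogue of \cite[Theorem 4.3]{NW}. In the context of secret sharing it goes back to \cite{CDG}.

\begin{theorem}\label{crit}
Let $M$ be a connected, representable and identically self-dual matroid on $E=\{0\}\cup P$. A code $\cC\leq k^E$ is a multiplicative scheme for $\Gamma(M)$ if and only if $M(\cC)=M$ and
$$\cC^\perp=\cC D$$
for some invertible diagonal matrix $D$.
\end{theorem}

\begin{proof}
If such a matrix exists, we divide it by its entry at $0$ and obtain \eqref{mult}.

Conversely let $\cC$ be a multiplicative scheme for $\Gamma(M)$. Then $M(\cC)=M$ by Remark \ref{port} (iii), so $\dim\cC=|E|/2$. Equation \eqref{mult} says that $\cC D\subseteq\cC^\perp$ for a diagonal matrix $D$ with $D_0=1$. Given $v\in P$, choose a minimal qualified set $Q$ containing $v$. Both $Q\setminus\{v\}$ and $P\setminus Q$ are unqualified. So there are words $c$ and $c'$ with secret $1$ that vanish on the first and the second set, respectively. Now \eqref{mult} reads $1+c_vD_vc'_v=0$. Thus $D$ is invertible, and comparing dimensions gives $\cC D=\cC^\perp$.
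\end{proof}

\begin{definition}
For a square matrix $U$ let $\cC(U)$ be the code with generator matrix $(I\mid U)$, and put $M(U):=M(\cC(U))$. We write $U\sim U'$ if $U'$ arises from $U$ by multiplying rows and columns by non-zero scalars. Two matrices of the same format, possibly over different fields, have the {\sf same pattern} if their singular square submatrices are at the same positions.
\end{definition}

We use the following standard facts.

\begin{rem}\label{standard}
\begin{itemize}
\item[(i)] The codes with matroid $M(U)$ are the codes $\cC(U')$ where $U'$ has the same pattern as $U$.
\item[(ii)] $M(U)$ is connected if the bipartite graph of the non-zero entries of $U$ is connected.
\item[(iii)] $\cC(U')=\cC(U)D$ for some invertible diagonal $D$ if and only if $U'\sim U$.
\item[(iv)] If $U$ is invertible, then $\cC(U)^\perp=\cC(-(U^{-1})^{\tr})$.
\item[(v)] If its four entries are non-zero, the cross ratio
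$$\rho_U(x,x';y,y'):=\frac{U_{xy}U_{x'y'}}{U_{xy'}U_{x'y}}$$
is invariant under $\sim$. It equals $1$ if and only if the corresponding $2\times2$ matrix is singular.
\end{itemize}
\end{rem}

\section{Self-dual matroids without self-dual codes.}\label{SMALL}

In this section $K$ is a field with at least four elements, and $t\in K\setminus\{0,1,-1\}$. The field $k$ is arbitrary.

\subsection{Characteristic $2$.}

Assume that $\Char(K)=2$. Let $J$ be the all-ones matrix of size $3\times3$, and define
$$A(t):=\begin{pmatrix}J-I&J\\ tJ&J-I\end{pmatrix}\in K^{6\times6}.$$

\begin{prop}\label{even}
\begin{itemize}
\item[\rm(i)] $A(t)A(t^{-1})^{\tr}=I$.
\item[\rm(ii)] $A(t)$ and $A(t^{-1})$ have the same pattern, but $A(t)\not\sim A(t^{-1})$.
\item[\rm(iii)] If $U\in k^{6\times6}$ has the same pattern as $A(t)$, then $\Char(k)=2$ and $U\sim A(u)$ for some $u\in k\setminus\{0,1\}$.
\end{itemize}
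\end{prop}

\begin{proof}
(i) In characteristic $2$ we have $J^2=J$. Hence $J(J-I)=0$ and $(J-I)^2+J^2=I$, which gives the assertion.

(ii) Since $J$ has rank one, each minor of $A(t)$ is a polynomial in $t$ over $\F_2$ of degree at most one. A non-zero polynomial of this kind has no root outside $\F_2$. So the patterns agree. Moreover $\rho_{A(t)}(1,4;5,2)=t$ and $t\neq t^{-1}$.

(iii) The zero entries of $U$ are exactly the diagonal ones. The upper right block has rank one, so we may scale rows $1,2,3$ and columns $4,5,6$ to make it equal to $J$.

For $j\leq3$, column $j$ has two non-zero entries in the first three rows. Together with column $4$ they give a singular $2\times2$ matrix, so they are equal. We scale column $j$ to make them $1$. In the same way we compare rows $4,5,6$ with row $1$ and scale them. Now both diagonal blocks are $J-I$.

Let $\{i,i',i''\}=\{4,5,6\}$ and $\{j,j',j''\}=\{1,2,3\}$. The submatrix with rows $i,i'$ and columns $j,i''$ is singular, so $U_{ij}=U_{i'j}$. The one with rows $j'',i$ and columns $j,j'$ is singular, so $U_{ij}=U_{ij'}$. Hence the lower left block is $uJ$ with $u\neq0$. The submatrix with rows $1,4$ and columns $2,5$ is non-singular, so $u\neq1$. Finally the upper left block has determinant $2$, and it is singular in $A(t)$. This forces $\Char(k)=2$.
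\end{proof}

\subsection{Characteristic different from $2$.}

Assume that $\Char(K)\neq2$. We index rows and columns by $\{0,1\}^3$ and define
$$B(t):=\big((-1)^{x\cdot y}\,t^{x_1y_2}\big)_{x,y}\in K^{8\times8}.$$
For complex $t$ of absolute value $1$ these are complex Hadamard matrices of a well-known type, see \cite{Di}. We first look at their minors for an indeterminate $\tau$. Call $\mu\in\Z[\tau]$ {\sf reciprocal} if $\mu(\tau^{-1})=\pm\tau^{-j}\mu(\tau)$ for some $j$.

\begin{lemma}\label{recip}
Every $m\times m$ minor of $B(\tau)$ with $m\leq4$ is reciprocal.
\end{lemma}

\begin{proof}
Let $W(\tau)$ be a submatrix with row set $X$ and column set $Y$ of size $m$, and put $\mu:=\det W(\tau)$. Suppose that $\alpha$ of its rows have $x_1=1$ and $\beta$ of its columns have $y_2=1$. The exponents occurring in $\mu$ lie between $\max(0,\alpha+\beta-m)$ and $\min(\alpha,\beta)$. So
\begin{equation}\label{twoterms}
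\mu=\tau^j(a+b\tau)\quad\mbox{with }a,b\in\Z,
\end{equation}
except possibly for $m=4$ and $\alpha=\beta=2$. In that case we may write
$$W(\tau)=\begin{pmatrix}W_1&W_2\\W_3&\tau W_4\end{pmatrix}$$
with $2\times2$ blocks $W_i$ having entries $\pm1$. The coefficients of $\tau^0$ and $\tau^2$ in $\mu$ are $\det W_2\det W_3$ and $\det W_1\det W_4$. If some $W_i$ is singular, then \eqref{twoterms} holds again. Otherwise all $W_i/\sqrt2$ are real orthogonal matrices. Then $\mu$ is a constant multiple of the characteristic polynomial of the orthogonal matrix $W_4^{-1}W_3W_1^{-1}W_2$, and hence reciprocal.

So we may assume \eqref{twoterms}. The numbers $|a\pm b|=|\mu(\pm1)|$ are absolute values of determinants with entries $\pm1$. They are divisible by $2^{m-1}$ and at most $m^{m/2}$. If they are equal or one of them is zero, then $ab=0$ or $a=\pm b$, and $\mu$ is reciprocal. It remains to exclude that $m=4$, $|\mu(\varepsilon)|=16$ and $|\mu(-\varepsilon)|=8$ for some $\varepsilon\in\{1,-1\}$.

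In this situation $\{|a|,|b|\}=\{4,12\}$. Moreover $W(\varepsilon)$ is a Hadamard matrix, so its inverse is $W(\varepsilon)^{\tr}/4$. Logarithmic differentiation gives
$$j+\frac{|b|}{16}=\frac{\varepsilon\mu'(\varepsilon)}{\mu(\varepsilon)}=\trace\big(W(\varepsilon)^{-1}\varepsilon W'(\varepsilon)\big)=\frac{\alpha\beta}{4}.$$
Hence $\alpha$ and $\beta$ are odd. On an affine plane of $\F_2^3$ a linear form takes the value $1$ an even number of times. So neither $X$ nor $Y$ is a plane, i.e.\ both are affinely independent.

The rows of $B(\varepsilon)$ are the characters $\chi_x$ of $\F_2^3$, and $x\mapsto\chi_x$ is an isomorphism of groups. A character with sum zero on $Y$ splits $Y$ into two pairs, and it is determined by this splitting. So there are at most three such characters. As the rows of $W(\varepsilon)$ are orthogonal, $\chi_{x+x'}$ is one of them for all $x\neq x'$ in $X$. But the six sums $x+x'$ are distinct, a contradiction.
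\end{proof}

\begin{prop}\label{odd}
\begin{itemize}
\item[\rm(i)] $B(t)B(t^{-1})^{\tr}=8I$.
\item[\rm(ii)] $B(t)$ and $B(t^{-1})$ have the same pattern, but $B(t)\not\sim B(t^{-1})$.
\item[\rm(iii)] If $U\in k^{8\times8}$ has the same pattern as $B(t)$, then $\Char(k)\neq2$ and $U\sim B(u)$ for some $u\in k\setminus\{0,1,-1\}$.
\end{itemize}
\end{prop}

\begin{proof}
Let $e_1,e_2,e_3$ be the unit vectors. We have
\begin{equation}\label{cross}
\rho_{B(t)}(x,x';y,y')=(-1)^{(x'-x)\cdot(y'-y)}\,t^{(x_1'-x_1)(y_2'-y_2)}.
\end{equation}

(i) The entry of the product at $(x,x')$ is $\sum_y(-1)^{(x+x')\cdot y}t^{(x_1-x_1')y_2}$. If $x_1\neq x_1'$, then the sum over $y_1$ vanishes. Otherwise $t$ does not occur, and the orthogonality of characters applies.

(ii) For submatrices of size at most $4$ the patterns agree by Lemma \ref{recip}. By (i) and Jacobi's theorem on the minors of an inverse, a submatrix of $B(t^{\pm1})$ is singular if and only if the complementary submatrix of $B(t^{\mp1})$ is. This settles the larger sizes. Moreover $\rho_{B(t)}(0,e_1;0,e_2)=t$ and $t\neq t^{-1}$.

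(iii) All entries of $U$ are non-zero, and $\rho:=\rho_U$ equals $1$ exactly where \eqref{cross} does. Note that
$$\rho(x,x'';y,y')=\rho(x,x';y,y')\,\rho(x',x'';y,y'),$$
and similarly for the columns. For $x_i=y_j=0$ put $h_{ij}(x,y):=\rho(x,x+e_i;y,y+e_j)$. For $i\neq i'$ and $x_i=x_{i'}=y_j=0$ we get
$$h_{ij}(x,y)\,h_{i'j}(x+e_i,y)=h_{i'j}(x,y)\,h_{ij}(x+e_{i'},y).$$
So if $h_{i'j}$ is constant, then $h_{ij}$ does not depend on $x_{i'}$. Likewise, if $j'\neq j$ and $h_{ij'}$ is constant, then $h_{ij}$ does not depend on $y_{j'}$.

By \eqref{cross} the functions $h_{13},h_{23},h_{31},h_{32},h_{21}$ are identically $1$. Hence $h_{33}$ is a constant $\eta$, and $\eta\neq1$ by \eqref{cross}. Let $i\in\{1,2\}$ and $x_i=x_3=y_i=y_3=0$. Again by \eqref{cross},
$$\rho(x,x+e_i+e_3;y,y+e_i+e_3)=1=\rho(x+e_3,x+e_i;y,y+e_i+e_3).$$
On the left we may take the steps $e_i$ and $e_3$ in either order, independently for rows and columns. This shows that $h_{ii}$ is identically $\eta^{-1}$. The right hand side then equals $\eta^{-2}$. Thus $\Char(k)\neq2$ and $h_{11}=h_{22}=h_{33}=-1$. It follows that $h_{12}$ is a constant $u$ as well.

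So $U$ and $B(u)$ have the same functions $h_{ij}$, and therefore the same cross ratios. Since $U_{xy}=\rho(0,x;0,y)U_{x0}U_{0y}/U_{00}$, we obtain $U\sim B(u)$. Finally $u=\rho(0,e_1;0,e_2)$ and $-u=\rho(0,e_1;0,e_1+e_2)$ both differ from $1$, because $t\neq\pm1$.
\end{proof}

\subsection{The fields with a positive answer.}

Put $U(t):=A(t)$ in characteristic $2$ and $U(t):=B(t)$ otherwise. Part (a) of the next theorem is well known.

\begin{theorem}\label{fields}
Let $K$ be any field.
\begin{itemize}
\item[\rm(a)] If $|K|\leq3$, then every identically self-dual $K$-representable matroid is represented by a self-dual code over an extension of $K$ of degree at most $2$.
\item[\rm(b)] If $|K|\geq4$ and $t\in K\setminus\{0,1,-1\}$, then $M:=M(U(t))$ is a connected identically self-dual $K$-representable matroid. It is not represented by a self-dual code over any field. Whichever element is called $0$, the structure $\Gamma(M)$ has no ideal multiplicative scheme over any field.
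\end{itemize}
\end{theorem}

\begin{proof}
(a) By Brylawski and Lucas \cite{BL}, two codes over $\F_2$, or two codes over $\F_3$, with the same matroid differ by an invertible diagonal matrix. So $M(\cC)=M(\cC^\perp)$ implies $\cC^\perp=\cC D$. Over the quadratic extension of $K$ we write $D=X^2$ with $X$ diagonal. Then $\cC X$ spans a self-dual code with the same matroid.

(b) The matroid is connected by Remark \ref{standard} (ii). It is identically self-dual by Remark \ref{standard} (i), (iv) and parts (i), (ii) of Propositions \ref{even} and \ref{odd}.

Let $\cC$ be a code over some field $k$ with matroid $M$. By part (iii) of these propositions, $\cC=\cC(U)$ with $U\sim U(u)$ and $u\in k\setminus\{0,1,-1\}$. Parts (i) and (ii), applied over $k$, give
$$-(U^{-1})^{\tr}\sim U(u^{-1})\not\sim U(u).$$
By Remark \ref{standard} (iii), (iv) there is no invertible diagonal $D$ with $\cC^\perp=\cC D$. In particular $\cC\neq\cC^\perp$. The last assertion follows from Theorem \ref{crit}.
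\end{proof}

\section{Access structures that need double shares.}\label{LARGE}

\subsection{Minors of multiplicative schemes.}

Fix $T\subseteq P$. For $Z\subseteq P\setminus T$, a scheme $\cS$ and an access structure $\Gamma$ we define
\begin{align*}
\cS_Z&:=\{(c_0,(c_v)_{v\in T})\mid c\in\cS\mbox{ vanishes on }Z\},\\
\Gamma_Z&:=\{Q\subseteq T\mid Q\cup Z\in\Gamma\}.
\end{align*}
Then $\Gamma(\cS_Z)=\Gamma(\cS)_Z$. Equation \eqref{mult} pairs $\cS_Z$ with the minor that belongs to the complement of $Z$ in $P\setminus T$. These two minors may differ, so multiplicativity need not pass to $\cS_Z$. A partition into three parts allows us to identify them.

\begin{prop}\label{three}
Let $P$ be the disjoint union of $T,Y_1,Y_2,Y_3$, and let $M$ be a connected representable matroid on $\{0\}\cup T$. Assume that $\Gamma_Z=\Gamma(M)$ whenever $Z$ is one of the $Y_\ell$ or the union of two of them. If $\cS$ is a multiplicative scheme for $\Gamma$ with $d_v=1$ for all $v\in T$, then $\cS_{Y_1}$ is an ideal multiplicative scheme for $\Gamma(M)$.
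\end{prop}

\begin{proof}
The four codes
$$\cS_{Y_1}\supseteq\cS_{Y_1\cup Y_2}\subseteq\cS_{Y_2}\supseteq\cS_{Y_2\cup Y_3}$$
are ideal schemes for $\Gamma(M)$. By Remark \ref{port} (iii) their dimensions all equal the rank of $M$, so the codes coincide. Given two words of $\cS_{Y_1}$, we may therefore lift the first to a word $c\in\cS$ vanishing on $Y_1$, and the second to a word $c'\in\cS$ vanishing on $Y_2\cup Y_3$. For these words, all terms of \eqref{mult} with $v\notin T$ are zero.
\end{proof}

\subsection{A family of Hermitian self-dual codes.}

From now on $p$ is a prime, $K:=\F_{p^2}$ and $\bar a:=a^p$ for $a\in K$. We use the Hermitian form $\langle c,c'\rangle:=\sum_v c_v\overline{c'_v}$. Since the norm is surjective, we may fix $\lambda\in K$ with $\lambda\bar\lambda=-1$.

Let $t\in K^\times$ have order $p+1$. Then $t\neq\pm1$ and $\bar t=t^{-1}$. By part (i) of Propositions \ref{even} and \ref{odd} we have $U(t)\overline{U(t)}^{\tr}=\kappa I$ with $\kappa\in\F_p^\times$. Choose $\gamma\in K$ with $\gamma\bar\gamma=-\kappa^{-1}$. Then
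$$\cF:=\cC(\gamma U(t))$$
is Hermitian self-dual, and its matroid is the one in Theorem \ref{fields} (b). We number its coordinates $0,1,\ldots,n$. So $n=11$ if $p=2$, and $n=15$ otherwise.

We want a code in which the coordinates $1,\ldots,n$ of $\cF$ can be moved to any $n$ players, in three disjoint ways. For this we link pairs of coordinates by affine subspaces. Reed--Muller codes are used for a related pairing problem by Bravyi, Sharma, Szegedy and de Wolf \cite{BSSW}.

\begin{lemma}\label{subspaces}
Let $r\geq2$, $s:=5r^2$ and $G:=\F_p^{2s}$. Let $a_1,\ldots,a_r\in G$ be distinct, and let $b_1,\ldots,b_r\in G$ be distinct. Then there are subspaces $V_{i,\ell}\leq G$ of dimension $s$, for $1\leq i\leq r$ and $1\leq\ell\leq3$, such that
\begin{itemize}
\item[\rm(i)] $V_{i,\ell}\cap V_{i,\ell'}=0$ for $\ell\neq\ell'$,
\item[\rm(ii)] neither $a_i-a_j$ nor $b_i-b_j$ lies in $V_{i,\ell}+V_{j,\ell'}$, for $i\neq j$ and all $\ell,\ell'$.
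\end{itemize}
\end{lemma}

\begin{proof}
To each unordered pair $\{(i,\ell),(j,\ell')\}$ with $i\neq j$ we attach a linear form on $G$ that is non-zero on $a_i-a_j$ and on $b_i-b_j$. It exists because the dual space $G^*$ is not a union of two proper subspaces. We may add to it any form vanishing on all $a_i$ and $b_i$. These forms make up a space of dimension at least $2s-2r>9\binom r2$. So we can choose the $9\binom r2$ attached forms successively to be linearly independent.

Let $R_{i,\ell}$ be the span of the $3(r-1)$ forms attached to pairs containing $(i,\ell)$. For fixed $i$ the sum $R_{i,1}+R_{i,2}+R_{i,3}$ is direct. We claim that the three summands lie in pairwise complementary subspaces $\hat R_{i,\ell}\leq G^*$ of dimension $s$.

To see this, put $H:=\F_p^s$ and take subspaces $H_1,H_2\leq H$ of dimension $3(r-1)$ with $H_1\cap H_2=0$. In $H\oplus H$ the sum of $H_1\oplus0$, $0\oplus H_1$ and $\{(h,h)\mid h\in H_2\}$ is direct. These spaces lie in $H\oplus0$, $0\oplus H$ and the diagonal, which are pairwise complementary. Now apply an isomorphism $H\oplus H\to G^*$ that maps the three small spaces onto the $R_{i,\ell}$.

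Let $V_{i,\ell}$ be the annihilator of $\hat R_{i,\ell}$. Then (i) holds. The form attached to $\{(i,\ell),(j,\ell')\}$ vanishes on $V_{i,\ell}+V_{j,\ell'}$, which gives (ii).
\end{proof}

We fix $r:=3n+1$ and take $s$ and $G$ as in the lemma. For $m\geq1$ let
$$\Omega:=G\times\{1,\ldots,2m\}.$$
Let $j\mapsto j^*$ be the involution $(1,2)(3,4)\cdots(2m-1,2m)$. Put $\lambda_j:=\lambda$ for even $j$ and $\lambda_j:=\lambda^{-1}$ for odd $j$.

\begin{definition}
Let $a,b\in G$ and let $V\leq G$ have dimension $s$. The vector $g_j(V;a,b)\in K^\Omega$ has value $1$ on $(a+V)\times\{j^*\}$, value $\lambda_j$ on $(b+V)\times\{j\}$, and value $0$ elsewhere.
\end{definition}

\begin{lemma}\label{orth}
The vectors $g_j(V;a,b)$ span a Hermitian self-orthogonal code.
\end{lemma}

\begin{proof}
For odd $j$ we have $g_j(V;a,b)=\lambda^{-1}g_{j^*}(V;b,a)$, so it suffices to consider even $j$. Different even $j$ give disjoint supports. For equal $j$ we compute
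$$\langle g_j(V;a,b),g_j(V';a',b')\rangle=|(a+V)\cap(a'+V')|-|(b+V)\cap(b'+V')|.$$
If $V\cap V'=0$, then $G=V\oplus V'$ and both cardinalities are $1$. Otherwise both are divisible by $p$.
\end{proof}

\begin{prop}\label{code}
For every odd $N\geq2|G|^2$ there are a set $P$ of $N$ players and a Hermitian self-dual code $\cC\leq K^{\{0\}\cup P}$ with the following property.

Let $T=\{v_1,\ldots,v_n\}$ be any set of $n$ players, and identify $v_i$ with the coordinate $i$ of $\cF$. Then there are an invertible diagonal matrix $\Lambda$ and a partition of $P\setminus T$ into $Y_1,Y_2,Y_3$ such that, for each $\ell$, every word of $\cF\Lambda$ extends to a word of $\cC$ with support in $\{0\}\cup T\cup Y_\ell$.
\end{prop}

\begin{proof}
Let $m$ be minimal with $2m(|G|-2n)\geq N$, and write $N=2m(|G|-2n)-e$. Then $0\leq e<2|G|\leq2m$. Fix distinct elements $x_1,\ldots,x_n,y_1,\ldots,y_n,z$ of $G$. We obtain $P$ from $\Omega$ by deleting all points $(x_i,j)$ and $(y_i,j)$, and the points $(z,j)$ with $j\leq e$. Thus $|P|=N$.

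Consider $T$ as in the statement, with $v_i\in G\times\{j_i\}$. The $i$-th {\sf route} consists of the following $j_i$ pairs of points, which we call {\sf links}:
$$\big((x_i,j^*),(y_i,j)\big)\ \mbox{ for }1\leq j<j_i,\qquad\mbox{and}\qquad\big((x_i,j_i^*),v_i\big).$$
No two links have a common point. We mark the elements of $T$ and all deleted points. Each copy $G\times\{j\}$ contains at most $3n+1=r$ marked points, and we mark further points until it contains exactly $r$. The links between $G\times\{j^*\}$ and $G\times\{j\}$ extend to a perfect matching of the marked points of these two copies.

We apply Lemma \ref{subspaces} to each of these $m$ matchings. For every link $((a,j^*),(b,j))$ this gives three subspaces $V_\ell$, and hence three vectors $g_j(V_\ell;a,b)$. They have the values $1$ and $\lambda_j$ at the two points of the link. By Lemma \ref{subspaces} (i), the supports of any two of them have no further point in common. By Lemma \ref{subspaces} (ii), they vanish at all other marked points, and vectors of different links have disjoint supports.

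Let $g_{i,\ell}$ be the sum of the vectors with index $\ell$ over all links of the $i$-th route. For $f=(f_0,\ldots,f_n)\in\cF$ define
$$\tilde f:=\sum_{i=1}^nf_i\,g_{i,\ell}\in K^\Omega,\qquad c(T,\ell,f):=\big(\lambda f_0,\tilde f|_P\big)\in K^{\{0\}\cup P}.$$
We do this for every ordered $n$-set $T$ and every $\ell\in\{1,2,3\}$.

\medskip\noindent
Claim: All words $c(T,\ell,f)$ together span a Hermitian self-orthogonal code.

Consider $c(T,\ell,f)$ and $c(T',\ell',f')$, with corresponding vectors $\tilde f$ and $\tilde f'$. By Lemma \ref{orth} we have $\langle\tilde f,\tilde f'\rangle=0$. We determine the contribution of the deleted points to this sum.
\begin{itemize}
\item At $(x_i,1^*)$ the value of $\tilde f$ is $f_i$. As $\cF$ is Hermitian self-dual, these $n$ points contribute $\sum_{i=1}^nf_i\overline{f'_i}=-f_0\overline{f'_0}$.
\item Let $j<2m$. The values of $\tilde f$ at the two points $(y_i,j)$ and $(x_i,(j+1)^*)$ are $f_i\cdot(\lambda_j,1)$ if $j<j_i$, and $(0,0)$ otherwise. Likewise the values of $\tilde f'$ there are a multiple of $(\lambda_j,1)$. Since $\lambda_j\overline{\lambda_j}+1=0$, the two points together contribute $0$.
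\item At $(y_i,2m)$ and at the deleted points $(z,j)$ the vector $\tilde f$ vanishes.
\end{itemize}
Therefore $\langle\tilde f|_P,\tilde f'|_P\rangle=f_0\overline{f'_0}$. The coordinate $0$ adds $\lambda\bar\lambda f_0\overline{f'_0}=-f_0\overline{f'_0}$, and the claim follows.

\medskip\noindent
Final step: In a non-degenerate Hermitian space of even dimension over a finite field, every maximal totally isotropic subspace has half the dimension. As $N+1$ is even, the words $c(T,\ell,f)$ lie in one Hermitian self-dual code $\cC$.

Fix $T$. The restriction of $c(T,\ell,f)$ to $\{0\}\cup T$ is $f\Lambda$, where $\Lambda$ has the diagonal entries $\lambda,\lambda_{j_1},\ldots,\lambda_{j_n}$. Let $Y_\ell$ be the set of players outside $T$ at which some $g_{i,\ell}$ is non-zero. These three sets are pairwise disjoint, because every point of a link is deleted or lies in $T$. Adding the remaining players of $P\setminus T$ to $Y_1$ gives the required partition.
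\end{proof}

\subsection{The lower bound.}

\begin{theorem}\label{main}
Let $q$ be an even power of the prime $p$. For every sufficiently large odd $N$ there is a self-dual access structure $\Gamma$ on $N$ players with the following properties.
\begin{itemize}
\item[\rm(i)] Over $\F_q$ the structure $\Gamma$ has an ideal scheme, and a multiplicative scheme of size at most $2N$.
\item[\rm(ii)] In a multiplicative scheme for $\Gamma$ over any field, all $d_v$ are positive and at most $14$ of them equal $1$. In particular its size is at least $2N-14$.
\end{itemize}
If $p=2$, then $14$ may be replaced by $10$.
\end{theorem}

\begin{proof}
Let $\cC$ be the code of Proposition \ref{code} and put $\Gamma:=\Gamma(\cC)$. Since $\cC^\perp=\overline{\cC}$, the matroid of $\cC$ is identically self-dual. So $\Gamma$ is self-dual by Remark \ref{port} (ii). Extending scalars from $\F_{p^2}$ to $\F_q$ gives an ideal scheme for $\Gamma$. No two unqualified sets cover $P$, so the doubling theorem of \cite{CDM} completes the proof of (i).

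For (ii) let $T$ be any set of $n$ players, and take $\Lambda,Y_1,Y_2,Y_3$ from Proposition \ref{code}. Let $Z$ be one of the $Y_\ell$ or the union of two of them. Some $Y_\ell$ is disjoint from $Z$, so
$$\cF\Lambda\subseteq\cC_Z.$$
Some other $Y_{\ell'}$ is contained in $Z$. A word of $\cC$ that vanishes on $Z$ is Hermitian orthogonal to all words of $\cC$ supported in $\{0\}\cup T\cup Y_{\ell'}$, and only the coordinates in $\{0\}\cup T$ contribute to these products. Hence $\cC_Z$ lies in the Hermitian dual of $\cF\Lambda$. Both $\cF\Lambda$ and its Hermitian dual have dimension $(n+1)/2$. We conclude that $\cC_Z=\cF\Lambda$. Thus
$$\Gamma_Z=\Gamma(M),\quad\mbox{where }M:=M(\cF),$$
for all six sets $Z$.

Now let $\cS$ be a multiplicative scheme for $\Gamma$ over some field. Each player $v$ lies in some $T$. Since $M$ is connected, $v$ lies in a minimal qualified set of $\Gamma_{Y_1}$. So adding $v$ turns some unqualified set of $\Gamma$ into a qualified one, which shows that $d_v\geq1$.

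Suppose that $d_v=1$ for $n$ players, and let $T$ consist of these. By Proposition \ref{three}, $\cS_{Y_1}$ is an ideal multiplicative scheme for $\Gamma(M)$. This contradicts Theorem \ref{fields} (b). So at most $n-1$ players have $d_v=1$, and $n-1$ equals $10$ for $p=2$ and $14$ otherwise.
\end{proof}

\end{document}
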